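# Impartial Selection in Arbitrary Networks: No Constant Factor for Progeny, Logarithmic Loss for Popularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A selection mechanism is impartial if no agent can affect its own probability of winning. We study how well such a mechanism can select an influential or a popular vertex of a network.

For influence measured by progeny, a constant approximation was known on forests. We prove that none exists on general digraphs, even with out-degree at most 2. Each of the two properties that define a forest, acyclicity and out-degree at most 1, suffices by itself for a constant.

For popularity measured by in-degree, the best known additive losses were $O(n^{2/3}\log^{1/3}n)$ in general and $O(\sqrt n)$ with one nomination per agent. We reduce them to $O(\log n)$ and $O(1)$. The logarithmic bound holds for every score that a single agent can change by at most 1. In that generality it is optimal up to a factor $O(\log\log n)$.

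## 1. Introduction

### 1.1 Model

Each of $n\ge2$ agents submits a report, and $\theta$ denotes the profile of reports. A *mechanism* assigns probabilities $q_x(\theta)\ge0$ with $\sum_xq_x(\theta)\le1$. It is *exact* if the sum is always 1. It is *impartial* (called incentive-compatible in [4]) if $q_x(\theta)$ does not depend on $\theta_x$.

In a network, an agent reports its out-neighbours, so a profile is a loopless digraph $G$. For a mechanism on a class of graphs, impartiality is required between graphs of that class. Write $G_S$ for $G$ with the out-edges of the vertices in $S$ deleted, and $G_x=G_{\{x\}}$.

The *progeny* $P(x;G)$ is the number of vertices with a path to $x$, including $x$ itself. Let $P^*(G)=\max_xP(x;G)$. The *quality* of a mechanism is
$$\min_G\ \frac{\sum_xq_x(G)P(x;G)}{P^*(G)}.$$

For general scores $s_x(\theta)$, the *loss* of a mechanism is
$$\sup_\theta\Big(\max_xs_x(\theta)-\sum_xq_x(\theta)s_x(\theta)\Big).$$
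The scores have *sensitivity 1* if changing one report changes each score by at most 1. In-degree is the main example. Sums of peer grades in $[0,1]$ are another.

### 1.2 Best previous results

**Progeny.** Babichenko, Dean and Tennenholtz [3] set the goal of selecting an influential vertex with a bounded approximation ratio, using a measure that equals progeny on forests. In [4] they showed that the optimal quality on forests lies between $1/\ln16\approx0.361$ and $4/5$.

On acyclic graphs, Zhang, Zhang and Zhao [15] obtained $1/2$, and Zhao, Zhang and Zhao [16] obtained $1/(1+\ln2)$. Both use the weaker requirement that an agent cannot gain by *hiding* edges. To my knowledge, it was open whether an impartial mechanism can have constant quality on acyclic graphs or on general graphs.

**In-degree.** This problem was introduced by Alon, Fischer, Procaccia and Tennenholtz [1] and by Holzman and Moulin [12]. The optimal multiplicative guarantee is $1/2$ (Fischer and Klimm [11]). It tends to 1 as the maximum in-degree grows (Bousquet, Norin and Vetta [5]), which motivates asking how many votes impartiality costs.

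Caragiannis, Christodoulou and Protopapas [6] achieved loss $O(n^{2/3}\log^{1/3}n)$, and $O(\sqrt n)$ with one nomination per agent. They also proved an $\Omega(\sqrt n)$ barrier for a class of sampling mechanisms. Cembrano, Fischer, Hannon and Klimm [8] achieved $O(n^{(1+\kappa)/2})$ deterministically for out-degree $O(n^\kappa)$. They showed that deterministic mechanisms have loss $n-1$ when out-degrees are unrestricted. Polylogarithmic loss was known only for random profiles with a known prior [7].

### 1.3 New results

**Theorem 1 (progeny).**

- **(a)** On $n$-vertex digraphs of out-degree at most 2, every impartial mechanism has quality $O(1/\log^*n)$. In particular, constant quality is impossible on general networks.
- **(b)** On acyclic digraphs, there is an impartial mechanism of quality at least $2/(7\ln2)>0.412$.
- **(c)** On digraphs of out-degree at most 1, with cycles allowed, there is an impartial mechanism of quality at least $1/200$.

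Here $\log^*$ is the iterated logarithm. Part (b) also improves the bound of [4] on forests. Part (a) uses networks in which one agent controls much of the others' scores. When no agent has such control, impartiality is cheap.

**Theorem 2 (bounded sensitivity).**

- **(a)** For arbitrary report sets and arbitrary scores of sensitivity 1, there is an exact impartial mechanism with loss at most $100\ln n$. In particular, this holds for in-degree on all digraphs.
- **(b)** There are nonnegative scores of sensitivity 1, with $s_x$ independent of $\theta_x$, for which every impartial mechanism has loss $\Omega(\log n/\log\log n)$.

**Theorem 3 (few nominations).** For in-degree on digraphs of out-degree at most $d$, where $d\ge1$, there is an exact impartial mechanism with loss at most $200d$, for every $n$.

For fixed $d$ this is optimal up to a constant factor. In a graph whose only edges form a 2-cycle, one of the two endpoints has probability at most $1/2$. Deleting its edge gives loss at least $1/2$ [1].

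Theorem 2 also gives a near-optimal guarantee for progeny on all networks, against a robust benchmark. Define
$$P_k(x;G)=\min_{|S|\le k}P(x;G_S),\qquad P_k^*(G)=\max_xP_k(x;G).$$

**Corollary 4.** Let $0<\delta<1$ and $K=\lceil100\ln n/\delta\rceil$. There is an exact impartial mechanism on all digraphs that selects, with probability at least $1-\delta$, a vertex of progeny at least $P^*_{2K}(G)$.

Sections 2 and 3 prove Theorem 1. Sections 4 and 5 prove the other results and can be read independently of them. Constants are not optimized.

## 2. No constant factor for progeny

The basic example is a path of $K$ vertices with edges in both directions, and a large crowd following each endpoint. Some path vertex has probability at most $1/K$. If it deletes its out-edges, it becomes the only vertex reached by both crowds, and its probability is unchanged. So the quality is at most about $1/2$.

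To iterate, we hide all vertices reached by one of the crowds among decoys, and split that crowd in two. The new decoys must not reveal the vertices hidden earlier. A random tree lets us choose them independently of all earlier choices.

### 2.1 The inductive statement

An *$(N,m)$-network* is a loopless digraph on $[N]=\{1,\dots,N\}$ of out-degree at most 2, together with a list $a_1,\dots,a_m\in[N]$. We say that *source $i$ reaches $v$* if there is a path, possibly of length zero, from $a_i$ to $v$. Impartial mechanisms on $(N,m)$-networks are defined as for graphs, except that they may also depend on the list.

A sequence of distinct vertices $u_1,\dots,u_k$ is a *chain* if, for every $i<k$, the vertex $u_i$ has an edge to $u_{i+1}$ and no out-neighbour outside $\{u_1,\dots,u_{i+1}\}$.

Let $G$ be an $(N,m)$-network, $H\subseteq[N]$ and $0\le t<N$. The triple $(G,H,t)$ is *admissible* if:

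- **(A1)** Some vertex is reached by all sources. Every vertex reached by at least two sources is in $H$.
- **(A2)** No edge enters $[t]$ from outside. Also $a_m=1$, and $a_i>t$ for $i<m$.
- **(A3)** Every vertex outside $[t]$ reached by source $m$ is in $H$.
- **(A4)** The set $U$ of vertices in $[t]$ reached by source $m$ can be ordered as a chain starting at 1. (If $t=0$, it is empty.)

A random admissible triple, with $N$ and $m$ fixed, is *$\eta$-hidden* if every impartial mechanism on $(N,m)$-networks satisfies
$$\mathbb E\sum_{v\in H}q_v(G)\le\eta.$$

**Lemma 5.** Suppose there is an $\eta$-hidden random triple with parameters $(N,m)$, where $N\ge2$. For every integer $L\ge1$, there is an $(\eta+1/L)$-hidden random triple with parameters $(N',m+1)$, where $2\le N'\le(LN^{2N+1})^N$.

### 2.2 Proof of Lemma 5

**Plugs.** For $1\le h<N$, a *plug of height $h$* assigns to each $v\in[h]$ at most two out-neighbours in $[N]\setminus\{v\}$, subject to one condition. The vertices reachable from 1 must form a chain inside $[h]$ that starts at 1 and ends at a vertex with no out-edges. That last vertex is the plug's *exit*.

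The number of plugs of each height is between 1 and $N^{2N}$. Suppose $(G,H,t)$ is admissible and $u\in U$. Keep the out-edges of $[t]$ in $G$, except those of $u$. By (A4), this gives a plug $\sigma_u$ of height $t$ with exit $u$.

**Construction.** Let $K=LN^{2N+1}$. Take a complete ordered $K$-ary tree with its leaves at level 1 and its root at level $N$. Its $N'\le K^N$ nodes are the new vertices. Number them in postorder: subtrees from left to right, then their parent. For a leaf $\ell$, let $\ell(i)$ be its ancestor at level $i$, with $\ell(1)=\ell$. The tree's own edges are not edges of the new network.

Every non-leaf independently chooses a uniformly random *favourite* child. Joining each non-leaf to its favourite partitions the tree into *strands* of the form $\{\ell(1),\dots,\ell(h)\}$. We call $\ell$ the strand's leaf and $h$ its height. The *main strand* contains the root. Denote its leaf by $\ell^*$.

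To *install* an edge $i\to i'$ on the strand with leaf $\ell$ means to create the edge $\ell(i)\to\ell(i')$. Draw $(G,H,t)$ from the given distribution, independently of everything else. Define $G'$ as follows.

1. Install all edges of $G$ on the main strand.
2. On every other strand, install an independent uniformly random plug of that strand's height.
3. Give each installed exit edges to the leaves immediately left and right of its strand's leaf, when these exist.
4. Put $a'_i=\ell^*(a_i)$ for $i<m$. Let $a'_m$ be the rightmost leaf, and let $a'_{m+1}=1$ be the leftmost leaf.

All out-degrees are at most 2. Put $H'=\{\ell^*(v):v\in H\cup U\}$. Let $t'$ be the number of vertices preceding $\ell^*$.

**Admissibility.** A vertex precedes $\ell^*$ exactly when all its descendant leaves are left of $\ell^*$. A vertex off the main strand has all its descendant leaves on one side of $\ell^*$. Thus $[t']$ is the union of the strands whose leaves are left of $\ell^*$.

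An edge installed on the strand of $\ell$ ends at $\ell$ or at a later vertex. An exit edge from a strand to the right of $\ell^*$ ends at $\ell^*$ or at a later leaf. Together with step 4, this proves (A2).

No edge leaves the main strand. Entering any other strand at its leaf leads exactly to its plug's chain, and from there to the adjacent leaves. Consequently:

- Off the main strand, source $m+1$ reaches exactly the plug chains to the left of $\ell^*$, source $m$ reaches exactly those to the right, and the other sources reach nothing.
- On the main strand, sources $m$ and $m+1$ both reach exactly the images of the vertices reached by source $m$ in $G$. Each source $i<m$ reaches exactly the images of the vertices it reaches in $G$.

Every vertex reached by source $m$ in $G$ lies in $H\cup U$. Properties (A1) and (A3) follow. Concatenating the plug chains to the left of $\ell^*$, from left to right, proves (A4).

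**The image of $H$ stays hidden.** Let $q$ be an impartial mechanism on $(N',m+1)$-networks. Condition on all favourites and plugs. The map $G\mapsto G'$ then makes sense for every $(N,m)$-network. Changing the out-edges of $v$ in $G$ changes only those of $\ell^*(v)$ in $G'$.

Hence $\tilde q_v(G)=q_{\ell^*(v)}(G')$ is an impartial mechanism on $(N,m)$-networks. The conditioning does not affect the distribution of $(G,H,t)$, so
$$\mathbb E\sum_{v\in H}q_{\ell^*(v)}(G')\le\eta.\tag{1}$$

**The image of $U$ becomes hidden.** Now instead fix $(G,H,t)$ and $u\in U$, so that $1\le t<N$. Reveal the favourites of all vertices above level $t+1$. They determine the main-strand vertex $z$ at level $t+1$. Reveal all remaining favourites except that of $z$. The favourite $c\in[K]$ of $z$ is still uniform.

For $b\in[K]$, let $\ell_b$ be the leaf obtained by following favourites from the $b$-th child of $z$. Consider the $K$ segments
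$$\{\ell_b(1),\dots,\ell_b(t)\},\qquad b\in[K].$$
Segment $c$ is the bottom of the main strand, and the other segments are strands of height $t$. The remaining non-main strands do not depend on $c$. Condition on their plugs.

Draw independent uniform plugs $\tau_1,\dots,\tau_K$ of height $t$. In $G'$, use $\tau_b$ on segment $b$ for each $b\ne c$. Obtain $\widehat G$ from $G'$ by replacing the out-edges of segment $c$ with the plug $\tau_c$ and its exit edges. Two facts hold.

- The network $\widehat G$ depends on $\tau_1,\dots,\tau_K$ but not on $c$. All segments are treated alike. Moreover, by (A2), the out-neighbours of main-strand vertices above level $t$, and the vertices $a'_i$ for $i<m$, lie among $z$ and its ancestors.
- If $\tau_c=\sigma_u$, then $\widehat G$ and $G'$ differ only in the out-edges of $\ell_c(u)=\ell^*(u)$.

The plug $\tau_c$ is independent of $(c,G')$. It equals $\sigma_u$ with probability at least $N^{-2N}$. Impartiality therefore gives
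$$\mathbb E\,q_{\ell_c(u)}(G')=\mathbb E\big[q_{\ell_c(u)}(\widehat G)\mid\tau_c=\sigma_u\big]\le N^{2N}\,\mathbb E\,q_{\ell_c(u)}(\widehat G)\le\frac{N^{2N}}K.$$
The last step holds because $c$ is uniform and independent of $\widehat G$, and the $K$ vertices $\ell_b(u)$ are distinct.

Summing over $u\in U$ gives at most $N^{2N+1}/K=1/L$. Together with (1), this proves the lemma. ∎

### 2.3 Proof of Theorem 1(a)

The edgeless $(2,1)$-network with $a_1=1$, $t=1$ and $H=\emptyset$ is admissible and $0$-hidden. Fix $m\ge2$ and apply Lemma 5 a total of $m-1$ times with $L=m^2$. We obtain a $(1/m)$-hidden random triple with parameters $(N,m)$. Each application costs a bounded number of exponentiations, so $\log^*((m+1)N)=O(m)$.

Let $n\ge(m+1)N$ and $W=\lfloor(n-N)/m\rfloor\ge N$. Turn each network into an $n$-vertex graph by adding, for every $i$, a fixed set of $W$ vertices whose only edge goes to $a_i$. Leave any remaining vertices isolated.

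An impartial mechanism on graphs of out-degree at most 2 now induces one on networks. For some outcome $(G,H,t)$, it gives $H$ total probability at most $1/m$. By (A1), the maximum progeny is at least $mW$, and every vertex outside $H$ has progeny at most $W+N\le2W$. The quality is therefore at most $3/m$. We can take $m=\Omega(\log^*n)$. ∎

## 3. Constant factors beyond forests

Write $P(x)=P(x;G)$, $P^*=P^*(G)$ and $M_x=P^*(G_x)$. Neither $P(x)$ nor $M_x$ depends on the report of $x$. If deleting the out-edges of $x$ destroys a path, the start of that path reaches $x$. Hence
$$P(x)\le M_x\le P^*\le M_x+P(x),\qquad\text{and so}\qquad M_x\ge P^*/2.\tag{2}$$

### 3.1 Proof of Theorem 1(b)

Let $G$ be acyclic and $z>0$. There is a unique vertex set $C=C_z(G)$ such that, for all $x$,
$$x\in C\iff P(x;G_C)\ge z.$$
Indeed, this condition determines membership one vertex at a time in topological order. The set is nonempty exactly when $z\le P^*$.

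Suppose $x\in C$, and let $G'$ be an acyclic graph that differs from $G$ only in the out-edges of $x$. Then $G'_C=G_C$, so uniqueness gives $C_z(G')=C$. It follows that
$$Z_x=\{z>0:x\text{ is the lowest-numbered vertex of }C_z(G)\}$$
does not depend on the report of $x$. The sets $Z_x$ are finite unions of intervals. They partition $(0,P^*]$, and $Z_x\subseteq(0,P(x)]$.

With $c=3/(7\ln2)$, define the impartial rule
$$q_x=\frac c{P(x)}\cdot\operatorname{length}\big(Z_x\cap[M_x/3,\infty)\big).$$
If $z$ is counted for $x$, then $M_x\le3z$. By (2), $z\ge P^*/6$ and $P(x)\ge\max\{z,P^*-3z\}$. Thus
$$\sum_xq_x\le c\left(\int_{P^*/6}^{P^*/4}\frac{dz}{P^*-3z}+\int_{P^*/4}^{P^*}\frac{dz}z\right)=c\cdot\frac73\ln2=1.$$
Every $z\in[P^*/3,P^*]$ is counted for some vertex. Therefore $\sum_xq_xP(x)\ge\frac23cP^*=\frac2{7\ln2}P^*$. ∎

### 3.2 Proof of Theorem 1(c)

Every weak component is a rooted tree or a cycle with trees attached, and $P^*$ is the largest component size. Let $P^-(x)$ be the largest progeny in $G_x$ of an in-neighbour of $x$, or 0 if there is none. Put
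$$w_z(x)=\big(P(x)-\max\{z,P^-(x)\}\big)_+,\qquad W_z(G)=\sum_xw_z(x).$$
Thus $w_z(x)$ is the length of the part above $z$ of the interval $(P^-(x),P(x)]$. It does not depend on the report of $x$.

**Claim.** A component of size $S\le4z$ has total weight between $(S-z)_+$ and $3S$.

*Proof.* The weight is 0 if $S\le z$, so assume $S>z$. Non-cycle vertices whose intervals contain a given number $u$ have disjoint subtrees, each of size at least $u$. There are at most $S/u$ of them. So the non-cycle vertices have total weight at most $S\ln(S/z)\le2S$.

For a cycle vertex $x$, let $b_x$ be the size of the tree attached at $x$, including $x$. Its predecessor on the cycle has progeny $S-b_x$ in $G_x$, so $w_z(x)\le b_x$. As $\sum b_x=S$, the upper bound follows.

If there is a cycle and $P^-(x)=S-b_x$ at all its vertices, then their weight is $\sum\min\{b_x,S-z\}\ge S-z$. Otherwise, start at the root, or at a cycle vertex with $P^-(x)>S-b_x$. Repeatedly move to an in-neighbour attaining $P^-$. The intervals met cover $(0,S]$, which again gives weight at least $S-z$. ∎

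Define the impartial rule
$$q_x=\frac1{\ln4}\int_{M_x/2}^\infty\frac{w_z(x)}{W_z(G_x)+12z}\,\frac{dz}z.$$
By (2), only $z\in[P^*/4,P^*]$ contributes. Deleting one edge affects only one component. For these $z$, the claim therefore gives $|W_z(G_x)-W_z(G)|\le3P^*\le12z$. Hence
$$W_z(G)\le W_z(G_x)+12z\le W_z(G)+15P^*.$$
The first inequality gives $\sum_xq_x\le1$. For the quality, use the second inequality, the bound $W_z(G)\ge P^*-z$, and the fact that $w_z(x)>0$ implies $P(x)>z$:
$$\sum_xq_xP(x)\ge\frac1{\ln4}\int_{P^*/2}^{P^*}\frac{P^*-z}{16P^*}\,dz=\frac{P^*}{128\ln4}>\frac{P^*}{200}.\qquad∎$$

## 4. Logarithmic loss

### 4.1 Pairwise transfers

We start with the uniform lottery and move probability between pairs of agents. Each transfer ignores the reports of both agents involved. Using only third-party reports to compare two agents goes back to de Clippel, Moulin and Tideman [9]. Here we use many rounds of transfers, each of which concentrates the lottery a little more on high scores.

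Rounds run from $j=J-1$ down to $0$. Suppose that for all agents $x,y$, including $x=y$, we have an amount $T^j_{y\to x}(\theta)\ge0$ that depends on neither $\theta_x$ nor $\theta_y$. Define the inflows and outflows
$$I^J_x=\frac1n,\qquad I^j_x=\sum_yT^j_{y\to x},\qquad O^j_x=\sum_yT^j_{x\to y}\qquad(0\le j<J),$$
and set
$$q_x=I^0_x+\sum_{j=1}^J\big(I^j_x-O^{j-1}_x\big).\tag{3}$$
Then $q_x$ does not depend on $\theta_x$. Also $\sum_xq_x=1$, since transfers cancel. So (3) is an exact impartial mechanism provided that
$$O^{j-1}_x\le I^j_x\qquad\text{for all }x\text{ and }1\le j\le J.\tag{4}$$

At a fixed profile, let $\rho_x=\max_ys_y-s_x$. The loss of a lottery $p$ at that profile is $\langle p,\rho\rangle$. The next lemma bounds the cost of all rounds together.

**Lemma 6.** Let $\Psi$ be a continuous function on the probability simplex, and let $\varepsilon_j=2^{-j}\varepsilon_0>0$. If $\pi^j$ minimizes $\varepsilon_j\langle p,\rho\rangle+\Psi(p)$ over the simplex, then
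$$\sum_{j\ge0}\varepsilon_j\langle\pi^j,\rho\rangle\le2(\max\Psi-\min\Psi).$$

*Proof.* Let $g_j$ be the minimum value. Using $\pi^j$ as a candidate in problem $j+1$ gives $g_{j+1}\le g_j-\frac12\varepsilon_j\langle\pi^j,\rho\rangle$. A point mass on a best agent gives $g_0\le\max\Psi$. Every $g_j$ is at least $\min\Psi$. Sum over $j$. ∎

### 4.2 Proof of Theorem 2(a)

Fix a default report for each agent. Let $\theta^{xy}$ be $\theta$ with the reports of $x$ and $y$ reset to their defaults.

Choose $J\ge1$ so that $\rho_x\le2^J$ for all agents and profiles. This is possible because each score varies by at most $n$ over all profiles. For in-degree, $J=\lceil\log_2n\rceil$ suffices.

Let $\varepsilon_j=2^{-j}/48$. Let $p^J$ be the uniform lottery. For $j<J$, let $p^j$ be the exponential mechanism of McSherry and Talwar [14]:
$$p^j_x(\theta)=\frac{e^{\varepsilon_js_x(\theta)}}{\sum_ze^{\varepsilon_js_z(\theta)}}.$$
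Our mechanism is (3) with
$$T^j_{y\to x}(\theta)=e^{-18\varepsilon_j}\,p^j_x(\theta^{xy})\,p^{j+1}_y(\theta^{xy}).$$

**Feasibility.** Resetting two reports changes each score by at most 2. It therefore multiplies each coordinate of $p^j$ by a factor in $[e^{-4\varepsilon_j},e^{4\varepsilon_j}]$. Since $4\varepsilon_j+4\varepsilon_{j+1}=6\varepsilon_j$, we obtain, with everything evaluated at $\theta$,
$$e^{-24\varepsilon_j}p^j_xp^{j+1}_y\le T^j_{y\to x}\le e^{-12\varepsilon_j}p^j_xp^{j+1}_y.$$
Sum over one endpoint and use $\varepsilon_{j-1}=2\varepsilon_j$. For $1\le j\le J$ this gives
$$e^{-48\varepsilon_j}p^j_x\ \le\ O^{j-1}_x\ \le\ e^{-24\varepsilon_j}p^j_x\ \le\ I^j_x\ \le\ p^j_x.$$
This proves (4).

**Loss.** The same inequalities give $I^j_x-O^{j-1}_x\le48\varepsilon_jp^j_x$. Also $I^0_x\le p^0_x=48\varepsilon_0p^0_x$. Hence
$$q_x\le48\sum_{j<J}\varepsilon_jp^j_x+2^{-J}p^J_x.$$
For $j<J$, the lottery $p^j$ minimizes $\varepsilon_j\langle p,\rho\rangle+\sum_xp_x\ln p_x$. The last sum ranges over $[-\ln n,0]$. Lemma 6 gives
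$$\langle q,\rho\rangle\le96\ln n+1\le100\ln n.\qquad∎$$

The mechanism uses $O(n^2)$ evaluations of the score vector and $O(n^3J)$ arithmetic operations and exponentials.

### 4.3 Proof of Theorem 2(b)

Fix $m\ge4$. Let $M=2^r$ be the least power of two with $M\ge m^2(m+1)$, and let $A=\mathbb F_2^r$.

There is a *candidate* for each $x=(x_1,\dots,x_m)\in(A\setminus\{0\})^m$, with report $\theta_x\in\{0,1,\dots,m\}$. There are also $m$ agents of score zero, the $i$-th of whom reports $b_i\in A$. Define the checksums
$$c_i(\theta)=b_i+\sum_{x:\,\theta_x=i}x_i\qquad(i\in[m]).$$
Let $\theta^x$ be $\theta$ with the report of $x$ reset to 0. Give candidate $x$ the score
$$s_x(\theta)=|\{i:c_i(\theta^x)=x_i\}|.$$
This does not depend on $\theta_x$. Changing one report changes at most two checksums, so it changes each score by at most 2.

Choose all reports independently and uniformly. The checksums are uniform, so the event $Z$ that some checksum is zero has probability at most $m/M$. Outside $Z$, the candidate $x=(c_1,\dots,c_m)$ has score at least $m-1$. Thus
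$$\mathbb E\max_xs_x\ge(m-1)(1-m/M)\ge m-2.$$

If $s_x\ge1$, then $x$ can cause $Z$ by reporting a coordinate in which it matches. Since $q_x$ and $s_x$ do not depend on $\theta_x$,
$$\mathbb E\big[q_x\mathbf 1_{s_x\ge1}\big]\le(m+1)\,\mathbb E[q_x\mathbf 1_Z].$$
Sum over $x$ and use $s_x\le m$. The expected selected score is at most $m^2(m+1)/M\le1$.

After halving all scores, the sensitivity is 1 and the loss is at least $(m-3)/2$. There are $m^{O(m)}$ agents. Padding with agents that have score zero and only one possible report gives $\Omega(\log n/\log\log n)$ for all large $n$. ∎

### 4.4 Proof of Corollary 4

We use a score in the style of inverse sensitivity from differential privacy [2, 10]. If $G$ and $G'$ differ only in the out-edges of $v$, then $G_{S\cup\{v\}}$ is a subgraph of $G'_S$. Hence $P_{k+1}(x;G)\le P_k(x;G')$, and the same holds with $G$ and $G'$ exchanged.

Let $r_x(G)$ be the least $r\in\{0,\dots,K-1\}$ such that $P_{K-r}(x;G)\ge P^*_{K+r}(G)$. Put $r_x(G)=K$ if there is none. Whenever that inequality holds,
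$$P_{K-r-1}(x;G')\ge P_{K-r}(x;G)\ge P^*_{K+r}(G)\ge P^*_{K+r+1}(G').$$
So the scores $-r_x$ have sensitivity 1. Their maximum is 0.

By Theorem 2(a), the winner $x$ satisfies $\mathbb E\,r_x\le100\ln n$. By Markov's inequality, $r_x<K$ with probability at least $1-\delta$. In that case $P(x;G)\ge P^*_{K+r_x}(G)\ge P^*_{2K}(G)$. ∎

The proof applies to every influence measure that cannot increase when edges are deleted.

## 5. Constant loss with few nominations

We prove Theorem 3. Here $s_x$ is the in-degree, and each agent nominates at most $d$ others. We replace entropy, whose range is $\ln n$, by a quadratic function of bounded range. The resulting lotteries are not multiplicatively stable, so the transfers must also change.

### 5.1 The lotteries

For $B>0$, let $\lambda_B$ be the unique solution of $\sum_x(s_x-\lambda_B)_+=B$, and put $f^B_x=(s_x-\lambda_B)_+$. Each $f^B_x$ is nondecreasing in $B$. Define
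$$B_j=4d\cdot2^j,\qquad\pi^j=f^{B_j}/B_j,\qquad R_j=\langle\pi^j,\rho\rangle.$$
The lottery $\pi^j$ is the Euclidean projection of $s/B_j$ onto the simplex, known as sparsemax [13]. It minimizes $\langle p,\rho\rangle/B_j+\frac12\sum_xp_x^2$. Lemma 6 gives
$$\sum_{j\ge0}R_j/B_j\le1.\tag{5}$$

Suppose $\theta'$ agrees with $\theta$ outside a set $S$ of at most $k$ agents, where $kd<B$. Let $a_S(y)$ be the number of members of $S$ who nominate $y$ in $\theta$.

The increases in scores from $\theta$ to $\theta'$ total at most $kd$, so $\lambda_B(\theta')\le\lambda_{B-kd}(\theta)$. Also $s_y(\theta')\ge s_y(\theta)-a_S(y)$. Therefore
$$f^B_y(\theta)-f^B_y(\theta')\le f^B_y(\theta)-f^{B-kd}_y(\theta)+a_S(y).\tag{6}$$
The right-hand side is nonnegative, and its sum over $y$ is at most $2kd$.

### 5.2 The mechanism

Choose $J\ge1$ with $B_J\ge2n^2$. Let $p^j=\pi^j$ for $j<J$, and let $p^J$ be uniform. Since $f^{B_J}_x\ge B_J/n-n\ge B_J/(2n)$, we have $p^J\le2\pi^J$ coordinatewise.

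Starting from $I^J_y=1/n$, define recursively
$$T^j_{y\to x}(\theta)=\min_{\theta'}\ I^{j+1}_y(\theta')\,p^j_x(\theta'),$$
where $\theta'$ ranges over the profiles that agree with $\theta$ outside $\{x,y\}$. This transfer depends on neither endpoint's report.

Taking $\theta'=\theta$ gives $O^j_y\le I^{j+1}_y$. So (4) holds, and (3) is exact and impartial. By downward induction, the same choice gives $\sum_xI^j_x\le1$ and $I^j_x\le p^j_x$.

### 5.3 The probability left behind in one round

Fix $\theta$. We claim that for $1\le j<J$,
$$I^j_y-O^{j-1}_y\le\frac1{B_j}\Big[24d\,p^j_y+\big(f^{B_j}_y-f^{B_j-3d}_y\big)+\mathbf 1_{p^j_y>0}\sum_{x:\,x\to y}\big(p^{j-1}_x+p^{j+1}_x\big)\Big].\tag{7}$$
For $j=J$, we claim the same bound with only the first term in the brackets.

If $p^j_y=0$, the left side is zero. Otherwise, put $y_j=y$. For every other $i\in\{j-1,\dots,J\}$, independently draw $y_i$ from $p^i(\theta)$. For $j-1\le i<J$, put
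$$S_i=\{y_{j-1},\dots,y_{i+1}\},\qquad\gamma_i=\min_{\theta'}\frac{p^i_{y_i}(\theta')}{p^i_{y_i}(\theta)}\in[0,1],$$
where $\theta'$ ranges over the profiles that agree with $\theta$ outside $S_i$.

Expand the recursion for $O^{j-1}_y$. The factor $p^i_{y_i}$ then occurs inside nested minima over the reports of $S_i$. A minimum of sums is at least the sum of the minima, and likewise for products of nonnegative terms. Thus
$$O^{j-1}_y\ge p^j_y\,\mathbb E\prod_{i=j-1}^{J-1}\gamma_i,\qquad\text{so}\qquad I^j_y-O^{j-1}_y\le p^j_y\sum_{i=j-1}^{J-1}\mathbb E(1-\gamma_i).$$

For $i\ne j$, condition on all draws except $y_i$, and apply (6) with $k=i-j+3$. Note that $kd<B_i$. No agent nominates itself, so $a_{S_i}(y_i)$ counts only nominations by the conditioned agents. Summing over the values of $y_i$ gives
$$\mathbb E(1-\gamma_i)\le2(i-j+3)d/B_i.$$
These bounds total at most
$$\frac{2d}{B_j}\sum_{l\ge-1}(l+3)2^{-l}=\frac{24d}{B_j},$$
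which accounts for the first term of (7).

For $i=j<J$, apply (6) with $k=3$. The only possible nominators of $y$ in $S_j$ are $y_{j-1}$ and $y_{j+1}$. This gives the other two terms and proves the claim.

### 5.4 Summing the loss

The term $I^0$ in (3) contributes at most $R_0\le4d$, by (5). Multiply (7) by $\rho_y$ and sum over $y$ and $j$.

**First term.** We have $p^j\le2\pi^j$ for all $j\le J$. By (5), the contribution is at most $48d$.

**Second term.** Let $F(B)=\sum_y\rho_yf^B_y$. This function is piecewise linear, with slope equal to the average of $\rho$ over the support of $f^B$. As $B$ grows, agents enter the support in order of increasing $\rho$. So $F$ is convex, and
$$F(B_j)-F(B_j-3d)\le3d\,\frac{F(2B_j)-F(B_j)}{B_j}\le6dR_{j+1}.$$
By (5), the contribution is at most $12d$.

**Third term.** Monotonicity of $f^B$ gives $\pi^{j-1}\le4\pi^{j+1}$, so $p^{j-1}+p^{j+1}\le6\pi^{j+1}$. Supports also grow with $j$. After shifting the index, the contribution is at most $12E$, where
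$$E=\sum_{x\to y}\ \sum_{j:\,\pi^j_y>0}\frac{\rho_y\pi^j_x}{B_j}.$$
Edges with $\rho_y\le2\rho_x$ contribute at most $2d\sum_jR_j/B_j\le2d$ to $E$.

Now take an edge with $\rho_y>2\rho_x$. Order the agents by nonincreasing score, and let $k$ be the position of $x$. Then $\pi^j_x\le1/k$.

If $\pi^j_y>0$, each of the first $k$ agents has $f^{B_j}$-value at least $s_x-s_y>\rho_y/2$. Hence $B_j\ge k\rho_y/2$. As $B_j$ doubles with $j$, the sum of $\rho_y/B_j$ over these indices is at most $4/k$. So the edge contributes at most $4/k^2$.

Each $x$ has at most $d$ out-edges. Therefore
$$E\le2d+4d\sum_{k\ge1}k^{-2}<9d.$$
The total loss is at most $(4+48+12+108)d<200d$. ∎

## 6. Scope and open questions

Impartiality here has its standard meaning: an agent cannot affect its selection probability. I do not claim that the mechanisms are lotteries over deterministic impartial mechanisms. I also make no running-time claim for Theorem 3 or Corollary 4.

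Theorem 2(b) uses scores other than in-degree. Whether constant loss is possible for in-degree with unrestricted nominations remains open. Any such mechanism must use more than bounded sensitivity.

For progeny, the optimal constants in Theorem 1(b) and (c), and the true rate of decay in (a), remain open. Theorem 1(a) does not cover the random-walk influence of [3] or the edge-hiding model of [15, 16].
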